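\documentclass[authoryear]{elsarticle}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acfg}{\hat{A}_n^{\mathrm{CFG}}}
\newcommand{\Apr}{\hat{A}_n^{\mathrm{pr}}}
\newcommand{\Apot}{\hat{A}_n^{\mathrm{POT}}}
\newcommand{\Aclass}{\mathcal{A}_p}
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\simplex}{{\Delta_p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Polynomial-time estimation of a genuine extreme-value copula: the optimal rate is $(p/n)^{1/3}$}
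\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An estimate of a Pickands dependence function defines a probability distribution only if it admits a spectral representation. The standard nonparametric estimators lack this property, and the known way of enforcing it at the root-$n$ rate has a cost that is exponential in the dimension. For a sample of size $n$ from an arbitrary $p$-variate extreme-value copula, we determine how accurate a genuine estimator can be if one must be able to simulate from it in polynomial time.

An explicit rank-based estimator, computed in $O(np \log n)$ operations, is always a genuine Pickands dependence function and has uniform relative error $O((p/n)^{1/3} \log n)$, with universal constants and without conditions on the copula. Conversely, if one-way functions exist and $p$ grows like a power of $n$, no genuine estimator that can be simulated in polynomial time improves on $(p/n)^{1/3}$ by any power of $n$, even if the margins are known. In that setting, the rate $(p/n)^{1/2}$ is attained, up to logarithms, as soon as either the shape constraints or the time constraint is dropped.
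\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{S:intro}

Suppose that we observe independent copies $\mv{X}_1, \ldots, \mv{X}_n$ of a random vector in $\RR^p$, $p \ge 2$, with continuous margins $F_1, \ldots, F_p$ and with an extreme-value copula $C$. This means that
\begin{equation}
\label{E:EVC}
  C(e^{-x_1}, \ldots, e^{-x_p}) = e^{-\ell(\mv{x})}, \qquad
  \ell(\mv{x}) = E \Bigl[ \max_{1 \le j \le p} x_j W_j \Bigr], \qquad \mv{x} \in [0,\infty)^p,
\end{equation}
for some nonnegative random variables $W_1, \ldots, W_p$ with unit means. By homogeneity, $\ell$ is determined by its restriction $A$ to the unit simplex $\simplex$, the dependence function of \citet{Pickands81}. We write $\Aclass$ for the set of all functions $A$ that arise in this way.

Extreme-value copulas are fitted in order to assess events more extreme than those observed, often by simulation. For this, the estimate of $A$ has to belong to $\Aclass$, since otherwise the fitted copula is not a distribution function. We call an estimator \emph{genuine} if it takes its values in $\Aclass$.

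The CFG-estimator of \citet{CFG97}, extended to arbitrary dimensions in \citet{ZWP08} and \citet{GS11}, converges at the rate $n^{-1/2}$ but is not genuine. For $p = 2$ it can be repaired by truncation and convexification. As \citet{GS11} point out, this no longer suffices for $p \ge 3$; the same reservation applies to the convex polynomial estimator of \citet{MPNMS17}. Building on \citet{FGS08}, \citet{GS12} obtain a genuine root-$n$ estimator by projecting onto the functions whose spectral measure lives on a grid. Their grid has more than $n^{(p-1)/2}$ points for large $n$. A second route to genuine estimators is the empirical spectral measure of the largest observations \citep{EHP01, ES09}. It is cheap, but it discards most of the sample. In general dimension, \citet{CJLSS23} bound its stochastic error on sets away from the boundary faces, under a regularity condition, and leave its bias unspecified. The high-dimensional theory of \citet{BCEV26} concerns the empirical tail dependence function, which is not genuine.

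This leaves a basic question: can an estimator be genuine, computable and as accurate as the CFG-estimator in arbitrary dimensions? We show that, under a standard complexity assumption, it cannot, and we identify the best rate that is possible. Errors are measured by
\begin{equation}
\label{E:loss}
  d(A', A) = \sup_{\mv{w} \in \simplex} | \log A'(\mv{w}) - \log A(\mv{w}) |.
\end{equation}
We construct a genuine, rank-based estimator that is computed in nearly linear time and whose error is $O((p/n)^{1/3} \log n)$ for every $A \in \Aclass$ (Theorem~\ref{T:upper}). We then prove that, if one-way functions exist and $p$ grows like a power of $n$, no genuine estimator from which one can simulate in polynomial time improves on $(p/n)^{1/3}$ by a power of $n$ (Theorem~\ref{T:lower}). The lower bound holds for known margins, where the CFG-estimator and its projection onto $\Aclass$ both attain $(p/n)^{1/2}$ up to logarithms. Roughly speaking, accuracy $\eps$ costs $p/\eps^2$ observations if either validity or tractability is given up, and $p/\eps^3$ observations if both are required.

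The closest hardness result in extreme-value theory that we know of is that of \citet{JNS23}: deciding whether a given matrix is a matrix of tail dependence coefficients is NP-complete. That result concerns an exact decision problem and does not restrict rates of estimation. Our use of digital signatures comes from work on private synthetic data \citep{DNRRV09, UV11} and on learning to sample \citep{DDS12, RV26}. What is new here is the way in which componentwise maxima conceal most of the signatures while homogeneity forces a genuine estimator to produce them; this is what gives the exponent $1/3$. The upper bound borrows the idea of importance sampling from the sparsification of graphs and of sums of norms \citep{BK96, JLLS23}. In those problems the summands are given, whereas the vector $\mv{W}$ in \eqref{E:EVC} is not observed.

The lower bound is a worst-case statement about growing dimension. It does not exclude faster rates for fixed $p$ or within structured submodels. Like the upper bound, it concerns samples whose copula is exactly an extreme-value copula.

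Section~\ref{S:POT} presents the benchmark rate, the new estimator and its error bound. Section~\ref{S:lower} specifies the model of computation and states the lower bound. The proofs are collected in Appendices~A and~B.

\section{A genuine estimator in nearly linear time}
\label{S:POT}

For $\mv{x}, \mv{z} \in [0,\infty)^p$ and $J \subset \{1, \ldots, p\}$, write
\[
  [\mv{x}, \mv{z}] = \max_{1 \le j \le p} x_j z_j, \qquad \mv{x}_J = \bigl( x_j \, \1(j \in J) \bigr)_{j=1}^p.
\]
The function $\ell$ is nondecreasing in each argument and $\max_j x_j \le \ell(\mv{x}) \le \sum_j x_j$. Put $Y_{ij} = -\log F_j(X_{ij})$ and $Z_{ij} = 1/Y_{ij}$. Then $P([\mv{x}, \mv{Z}_i] \le y) = \exp\{-\ell(\mv{x})/y\}$ for $y > 0$. The vector $\mv{Z}_i$ is distributed as the componentwise maximum of the points of a Poisson process on $[0,\infty)^p \setminus \{\mv{0}\}$ \citep{dH84}, whose intensity is the exponent measure
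\begin{equation}
\label{E:mu}
  \mu(\,\cdot\,) = \int_0^\infty P(\mv{W}/g \in \,\cdot\,) \, dg,
  \qquad \mu\{\mv{z} : [\mv{x}, \mv{z}] > y\} = \ell(\mv{x})/y.
\end{equation}

We begin with the benchmark, for known margins. Let $\xi_i(\mv{w}) = \min_j Y_{ij}/w_j$ and let $\gamma$ be Euler's constant. In the form given by \citet{GS11}, and with weights $w_j$, the CFG-estimator is
\begin{gather*}
  \log \Acfg(\mv{w}) = \log \hat{A}_n(\mv{w}) - \sum_{j=1}^p w_j \log \hat{A}_n(\mv{e}_j), \\
  \log \hat{A}_n(\mv{w}) = - \frac{1}{n} \sum_{i=1}^n \log \xi_i(\mv{w}) - \gamma,
\end{gather*}
where $\mv{e}_1, \ldots, \mv{e}_p$ are the vertices of $\simplex$. Let $\Apr \in \Aclass$ minimize $d(\,\cdot\,, \Acfg)$ over $\Aclass$ to within $1/n$. The first of these estimators is easy to evaluate and the second is genuine. The following bound is a routine consequence of Vapnik--Chervonenkis theory.

\begin{proposition}[Benchmark]
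\label{P:CFG}
There is a universal constant $c$ such that, for $2 \le p \le n$ and every $A \in \Aclass$, with probability at least $1 - 1/n$,
\[
  \max \{ d(\Acfg, A), \, d(\Apr, A) \} \le c \, (p/n)^{1/2} (\log n)^{3/2}.
\]
\end{proposition}

For the rest of this section the margins are unknown. Put
\[
  m = \lfloor n/2 \rfloor, \qquad b = \lceil (n/p)^{2/3} \rceil, \qquad k = pb.
\]
The observations $1, \ldots, m$ serve to estimate the margins and to select thresholds. The observations $m+1, \ldots, 2m$ supply the atoms of the spectral measure. There are three steps.

\begin{enumerate}
\item \emph{Scores.} For $i \le 2m$ and $j \le p$, put
\[
  \hat{Z}_{ij} = \frac{m}{1 + \#\{ h \le m : X_{hj} > X_{ij} \}}.
\]
\item \emph{Thresholds.} Initially, the observations $1, \ldots, m$ are unmarked. For $j = 1, \ldots, p$ in turn, mark the $b$ unmarked observations with the largest scores in coordinate $j$, and let $t_j$ be the smallest of these $b$ scores.
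\item \emph{Exceedances.} Let $\mathcal{E}$ be the set of $i \in \{m+1, \ldots, 2m\}$ such that $1 < \max_j \hat{Z}_{ij}/t_j \le 2$.
\end{enumerate}
The peaks-over-thresholds estimator is
\begin{equation}
\label{E:POT}
  \Apot(\mv{w}) = \sum_{i \in \mathcal{E}} \max_{1 \le j \le p} w_j \, \hat{c}_{ij},
  \qquad \hat{c}_{ij} = \frac{\hat{Z}_{ij}}{\sum_{h \in \mathcal{E}} \hat{Z}_{hj}}.
\end{equation}
If $k > m$ or if $\mathcal{E}$ is empty, put $\Apot \equiv 1$. The normalization by column sums is in the spirit of \citet{HT00}.

The estimator is genuine by construction. It is the Pickands dependence function of the max-linear vector $(\max_{i \in \mathcal{E}} \hat{c}_{ij} \zeta_i)_{j=1}^p$, with $\zeta_i$ independent unit Fr\'echet variables, and this formula also shows how to simulate from it. The coefficients $\hat{c}_{ij}$ are obtained by sorting each coordinate, at a total cost of $O(np \log n)$ comparisons and arithmetic operations.

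\begin{theorem}[Upper bound]
\label{T:upper}
There are universal constants $c_0, c_1 > 0$ with the following property. If $n, p \ge 2$ and $(p/n)^{1/3} \log n \le c_0$, then for every $A \in \Aclass$ and all continuous margins, with probability at least $1 - 1/n$,
\[
  d(\Apot, A) \le c_1 \, (p/n)^{1/3} \log n.
\]
\end{theorem}

In particular, the estimator is consistent, uniformly over $\Aclass$, whenever $p = o(n/\log^3 n)$.

\begin{remark}[The thresholds]
With a common threshold for all coordinates, a large group of strongly dependent variables produces hardly more exceedances than a single variable, although there is much more to be learnt about it. The marking procedure prevents this. With $\mv{a} = (1/t_1, \ldots, 1/t_p)$, it ensures that $\ell(\mv{a}_J)/\ell(\mv{a})$ is at least a constant multiple of $|J|/p$ for all $J$ simultaneously; see \eqref{E:thresholds}. Up to logarithms, the stochastic error is then $(p/k)^{1/2}$ and the bias is $k/n$. Our choice of $b$ balances the two.
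\end{remark}

\begin{remark}[The loss function]
For $A, A' \in \Aclass$ we have $\sup |A' - A| \le d(A', A)$, as both functions are bounded by one. Moreover, $d(A', A) \wedge 1$ is equivalent to the Kolmogorov distance $\sup |C' - C|$ between the copulas, with constants that do not depend on $p$. In one direction, use that $y \mapsto \exp(-e^y)$ is Lipschitz. In the other, evaluate \eqref{E:EVC} at points where $\ell(\mv{x}) = 1$.
\end{remark}

\section{The cube-root barrier}
\label{S:lower}

The estimator \eqref{E:POT} uses a vanishing fraction of the sample, although every observation is exactly max-stable. One would expect that a more refined algorithm could recover the rate in Proposition~\ref{P:CFG}. To show that none can, we ask very little of the algorithm: it need not write down the fitted copula, but only draw one point from it.

In this section the margins are known, so that the data are the variables $F_j(X_{ij})$. An algorithm is a randomized Turing machine. It is given $n$, $p$ and the componentwise ranks, and it may read the successive binary digits of each $F_j(X_{ij})$ at the cost of one step per digit. An estimator $\hat{A}_{n,p}$ may depend on the data and on a string $\omega$ of fair coin tosses whose length is polynomial in $n + p$.

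\begin{definition}[Simulable estimator]
\label{D:simulable}
A genuine estimator $\hat{A}_{n,p}$ is \emph{simulable} if there is one algorithm, the same for all $n$ and $p$, with the following property. Given the data, $\omega$ and a positive integer $N$, it returns a vector $\mv{U}'$ in time polynomial in $n + p + N$. Conditionally on the data and $\omega$, this vector can be coupled with a draw $\mv{U}$ from the copula associated with $\hat{A}_{n,p}$ so that $P(\max_j |U_j' - U_j| > 1/N) \le 1/N$.
\end{definition}

Every procedure that computes a discrete spectral measure in polynomial time is simulable; $\Apot$ is an example. The definition also covers mixtures, generative networks and other representations of an extreme-value copula, provided that fitting and sampling take polynomial time.

A \emph{one-way function} is a polynomial-time computable map $f$ on bit strings such that every randomized polynomial-time algorithm, given $\kappa$ in unary and $f(x)$ for a uniform $x \in \{0,1\}^\kappa$, finds a preimage with a probability that decays faster than every power of $\kappa$. The existence of such functions is the basic assumption of complexity-based cryptography.

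\begin{theorem}[Lower bound]
\label{T:lower}
Assume that one-way functions exist. Let $\hat{A}_{n,p}$ be a simulable genuine estimator and let $0 < \eta < 1$. Then, as $n \to \infty$,
\begin{equation}
\label{E:lower:rel}
  \max_{n^\eta \le p \le n} \; \inf_{A \in \Aclass} P_A \bigl( d(\hat{A}_{n,p}, A) \le n^{-\eta} \, (p/n)^{1/3} \bigr) \to 0,
\end{equation}
and also
\begin{equation}
\label{E:lower:abs}
  \max_{n^\eta \le p \le n} \; \inf_{A \in \Aclass} P_A \Bigl( \sup_{\mv{w} \in \simplex} | \hat{A}_{n,p}(\mv{w}) - A(\mv{w}) | \le n^{-1/3-\eta} \Bigr) \to 0.
\end{equation}
\end{theorem}

Thus, if $p = \lfloor n^{\rho} \rfloor$ with $0 < \rho < 1$, the best rate for simulable genuine estimators is $n^{-(1-\rho)/3 + o(1)}$, whether the margins are known or not. By \eqref{E:lower:abs}, the obstruction is also present for the ordinary supremum norm: no such estimator has a worst-case error of order $p^K n^{-1/2}$, however large the constant $K$.

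\begin{remark}[Origin of the exponent]
The proof uses shocks with two parts. The first part, of size $1$, encodes a random message. The second, of size $\delta$, certifies that the message carries a valid digital signature. A common factor usually masks the second part, so that the sample reveals about $n$ messages but only about $n\delta$ certificates. There are $B$ groups of message coordinates, with $B$ nearly as large as $p$.

Suppose that a genuine estimate has error $\eps$ much smaller than $\delta$. Then nearly all of its own message-bearing shocks carry valid certificates. Unless signatures can be forged, they must reuse the $n\delta$ messages whose certificates were revealed. This causes an error of order $\{B/(n\delta)\}^{1/2}$ in the law of the messages. The two constraints meet at $\delta = (B/n)^{1/3}$. The argument does not apply to the CFG-estimator, which does not correspond to a positive measure.
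\end{remark}

\begin{remark}[The complexity assumption]
Some unproved assumption is needed, since the conclusion of Theorem~\ref{T:lower} implies $\mathrm{P} \ne \mathrm{NP}$. Indeed, for large $n$ and $p \le n$, Theorem~\ref{T:upper} with sample size $n^7$ shows that each $A \in \Aclass$ is within distance $1/n$ of a max-linear function described by polynomially many bits. Finding such a function that is closest to $\Acfg$, to within $1/n$, on the grid $\simplex \cap n^{-3} \mathbb{Z}^p$ is a problem in the polynomial hierarchy. The restriction to the grid costs $O(1/n)$, as the members of $\Aclass$ are at least $1/p$ and $1$-Lipschitz for the $L_1$-norm. If $\mathrm{P} = \mathrm{NP}$, this gives a simulable estimator with the rate of Proposition~\ref{P:CFG}.
\end{remark}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Proofs for Section~\ref{S:POT}}

Put $L = \log n$. In this appendix, `$\lesssim$' denotes inequality up to a universal constant.

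\begin{proof}[Proof of Proposition~\ref{P:CFG}]
The variables $G_i(\mv{w}) = -\log\{A(\mv{w}) \, \xi_i(\mv{w})\}$ have the standard Gumbel distribution function $\Lambda$, with mean $\gamma$. Let $\Lambda_{n,\mv{w}}$ be their empirical distribution function. Then
\begin{equation}
\label{E:gumbel}
  \log \hat{A}_n(\mv{w}) - \log A(\mv{w}) = \int_{\RR} \{ \Lambda(g) - \Lambda_{n,\mv{w}}(g) \} \, dg.
\end{equation}
The event $G_i(\mv{w}) \le g$ says that $\mv{Y}_i$ lies in an upper orthant, and upper orthants pick out at most $(n+1)^p$ subsets of $n$ points. By the Vapnik--Chervonenkis inequality \citep[Theorem~12.5]{DGL96},
\[
  P \Bigl( \sup_{\mv{w}, g} | \Lambda_{n,\mv{w}}(g) - \Lambda(g) | > t \Bigr) \le 8 (n+1)^p e^{-nt^2/32}.
\]
Hence the supremum is $\lesssim (pL/n)^{1/2}$ with probability at least $1 - 1/(2n)$.

Also with probability at least $1 - 1/(2n)$, all $Y_{ij}$ belong to $[n^{-5}, 5L]$. As $1/p \le A \le 1$, we then have $|G_i(\mv{w})| \le 6L$ for all $i$ and $\mv{w}$, so the range $|g| > 6L$ contributes $O(n^{-6})$ to \eqref{E:gumbel}. On the intersection of the two events, $d(\hat{A}_n, A) \lesssim (p/n)^{1/2} L^{3/2}$. Finally, $d(\Acfg, A) \le 2 d(\hat{A}_n, A)$ because $A(\mv{e}_j) = 1$, and $d(\Apr, A) \le 2 d(\Acfg, A) + 1/n$ by the triangle inequality.
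\end{proof}

The next lemma controls the bias of the threshold method. The dimension does not appear in it.

\begin{lemma}[Bias]
\label{L:bias}
Let $\tau \ge 1$, $\mv{a} \in [1/\tau, \infty)^p$ and $1/2 \le u < v \le 3$. Let $\mv{Z}$ be distributed as $\mv{Z}_i$. If $\ell(\mv{x}) = 1$, then
\[
  \bigl| E \bigl\{ [\mv{x}, \mv{Z}] \, \1( u < [\mv{a}, \mv{Z}] \le v ) \bigr\} - \log(v/u) \bigr|
  \le 4 \, \ell(\mv{a}) \, \{1 + \log(3\tau)\}.
\]
\end{lemma}

\begin{proof}
Put $\lambda = \ell(\mv{a})$. For $t \in \{u, v\}$ and $y > 0$, let
\[
  H_t(y) = \mu \{ \mv{z} : [\mv{x}, \mv{z}] > y, \ [\mv{a}, \mv{z}] \le t \}, \qquad
  \Psi(t) = \int_0^\infty (1 - e^{-H_t(y)}) \, dy.
\]
We have $H_t(y) \le 1/y$. Moreover, $H_t(y) = 0$ for $y \ge 3\tau$, since $x_j \le 1$ and since $[\mv{a}, \mv{z}] \le 3$ implies $z_j \le 3\tau$. Hence $\Psi(u) \le \Psi(v) \le 1 + \log(3\tau)$.

By the Poisson representation,
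\[
  P([\mv{x}, \mv{Z}] > y, \ [\mv{a}, \mv{Z}] \le t) = e^{-\lambda/t} (1 - e^{-H_t(y)}).
\]
The expectation in the statement therefore equals $e^{-\lambda/v} \Psi(v) - e^{-\lambda/u} \Psi(u)$. This differs from $\Psi(v) - \Psi(u)$ by at most $2\lambda \Psi(v)$.

Put $D = H_v - H_u$, so that $0 \le D \le \lambda/u \le 2\lambda$. By \eqref{E:mu},
\[
  \int_0^\infty D(y) \, dy
  = E \int_0^\infty \frac{[\mv{x}, \mv{W}]}{g} \, \1 \Bigl( u < \frac{[\mv{a}, \mv{W}]}{g} \le v \Bigr) \, dg
  = \log(v/u).
\]
Since $D e^{-H_v} \le e^{-H_u} - e^{-H_v} \le D$, we find
\[
  0 \le \log(v/u) - \{\Psi(v) - \Psi(u)\} \le \int_0^\infty D \, (1 - e^{-H_v}) \, dy \le 2 \lambda \Psi(v).
\]
Add the two error terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Put $r = (p/n)^{1/3} L$ and $\tau = m/b$. By taking $c_0$ small, we may assume that $r$ is as small and $L$ as large as we please. In particular $p \le n$, and
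\begin{equation}
\label{E:tuning}
  b \ge L^2/r^2, \qquad k/m \le 6r/L \le r, \qquad 1 \le \tau \le n.
\end{equation}
Let $\PP_1$ and $\PP_2$ denote averages over the observations $1, \ldots, m$ and $m+1, \ldots, 2m$, respectively. We use Bernstein's inequality in the following form. If $0 \le g \le K$, then the average $\PP g$ of $m$ independent copies of $g$ satisfies, with probability at least $1 - 2e^{-u}$,
\begin{equation}
\label{E:Bernstein}
  |\PP g - Eg| \le (2 K u \, Eg/m)^{1/2} + Ku/m \le \tfrac{1}{2} Eg + 2Ku/m.
\end{equation}

\emph{Step 1: the scores.}
The variables $V_{ij} = 1 - F_j(X_{ij}) = 1 - \exp(-1/Z_{ij})$ are uniform and satisfy $Z_{ij} \le 1/V_{ij} \le Z_{ij} + 1$. Almost surely, $\hat{Z}_{ij} = m/\{1 + N_j(V_{ij})\}$, where $N_j(v) = \#\{h \le m : V_{hj} < v\}$. Apply \eqref{E:Bernstein} with $u = 5L$ at the points $v = 1/m, 2/m, \ldots, 1$ and use monotonicity in between. Outside an event of probability at most $n^{-3}$,
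\[
  |1 + N_j(v) - mv| \lesssim (mvL)^{1/2} + L, \qquad v \in (0,1], \ j \le p.
\]
If $v \ge 1/(4\tau)$, then $mv \ge L^2/(4r^2)$, and the left-hand side is at most $rmv/2$. For such $v$, therefore, $m/\{1 + N_j(v)\}$ lies between $(1-r)/v$ and $(1+r)/v$. For smaller $v$ it is at least $4\tau(1-r)$, by monotonicity. Distinguishing these two cases, we obtain, for all $i \le 2m$ and $j \le p$,
\begin{equation}
\label{E:scores}
  (1-r) (Z_{ij} \wedge 4\tau) \le \hat{Z}_{ij}, \qquad \hat{Z}_{ij} \wedge 4\tau \le (1+r)(Z_{ij} + 1).
\end{equation}

\emph{Step 2: the thresholds.}
Let $a_j = 1/t_j$. Then $m a_j$ is the rank from the top, in coordinate $j$, of the lowest observation marked at stage $j$. It is an integer between $b$ and $k$, so that $1/\tau \le a_j \le k/m \le r$. We claim that, outside a further event of probability at most $8n^{-4}$,
\begin{equation}
\label{E:thresholds}
  \ell(\mv{a}) \le \frac{10k}{m}, \qquad \ell(\mv{a}_J) \ge \frac{|J|}{4\tau} \quad \text{for all } J \subset \{1, \ldots, p\}.
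\end{equation}
There are at most $n^{2i}$ vectors $\mv{a}' \in \{0, 1/m, \ldots, 1\}^p$ with exactly $i \ge 1$ nonzero entries. For each of them, apply \eqref{E:Bernstein} with $u = 6iL$ to the indicators $g$ of $[\mv{a}', \mv{Z}] > 2$ and of $[\mv{a}', \mv{Z}] > 1/2$. As $12L \le b/4$, the inequalities
\begin{equation}
\label{E:counts}
  |\PP_1 g - Eg| \le \tfrac{1}{2} Eg + ib/(4m)
\end{equation}
hold simultaneously with probability at least $1 - 8n^{-4}$.

If $h \le m$ and $Z_{hj} > 2t_j$, then $\hat{Z}_{hj} \ge t_j$ by \eqref{E:scores}, so observation $h$ is marked at or before stage $j$. Exactly $k$ observations are marked. Hence \eqref{E:counts} with $\mv{a}' = \mv{a}$ gives $1 - \exp\{-\ell(\mv{a})/2\} \le 5k/(2m)$. The right-hand side is at most $1/2$, and the first part of \eqref{E:thresholds} follows.

If observation $h$ is marked at stage $j$, then $Z_{hj} \ge t_j/(1+r) - 1 > t_j/2$, by \eqref{E:scores} and since $t_j \ge 1/r$. So at least $b|J|$ observations in the first half satisfy $[\mv{a}_J, \mv{Z}_h] > 1/2$. As $P([\mv{a}', \mv{Z}] > 1/2) \le 2\ell(\mv{a}')$, inequality \eqref{E:counts} with $\mv{a}' = \mv{a}_J$ gives $b|J|/m \le 3\ell(\mv{a}_J) + b|J|/(4m)$. This is the second part of \eqref{E:thresholds}.

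The exceptional events in Steps~1 and~2 depend on the first half of the sample only. From now on we condition on a first half outside these events. The pairs $(\mv{Z}_i, \hat{\mv{Z}}_i)$, $m < i \le 2m$, are then iid; let $(\mv{Z}, \hat{\mv{Z}})$ be one of them.

\emph{Step 3: the bias.}
Let $\ell(\mv{x}) = 1$, so that $x_j \le 1$ for all $j$, and put
\[
  g_{\mv{x}} = [\mv{x}, \hat{\mv{Z}}] \, \1(1 < [\mv{a}, \hat{\mv{Z}}] \le 2).
\]
If $[\mv{a}, \hat{\mv{Z}}] \le 2$, then $\hat{Z}_j \le 2\tau$, and \eqref{E:scores} forces $Z_j < 4\tau$. If $[\mv{a}, \mv{Z}] \le 2 - 3r$, then $(1+r)(Z_j + 1) \le (1+r)(2 - 2r) t_j \le 2t_j$, and \eqref{E:scores} forces $\hat{Z}_j \le 2t_j$. In both cases, $(1-r) Z_j \le \hat{Z}_j \le (1+r)(Z_j + 1)$ for all $j$. Using $a_j \le r$, we deduce that
\begin{align*}
  g_{\mv{x}} &\ge (1-r) \, [\mv{x}, \mv{Z}] \, \1(1 + 3r < [\mv{a}, \mv{Z}] \le 2 - 3r), \\
  g_{\mv{x}} &\le (1+r) \, ([\mv{x}, \mv{Z}] + 1) \, \1(1 - 3r < [\mv{a}, \mv{Z}] \le 2 + 3r).
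\end{align*}
Now apply Lemma~\ref{L:bias} and the bound $P([\mv{a}, \mv{Z}] > 1/2) \le 2\ell(\mv{a})$. By \eqref{E:tuning} and \eqref{E:thresholds},
\begin{equation}
\label{E:bias}
  |E g_{\mv{x}} - \log 2| \lesssim r + \ell(\mv{a}) L \lesssim r.
\end{equation}
In particular, $E g_{\mv{x}} \le 1$.

\emph{Step 4: the stochastic error.}
For $\mv{x}$ with $\ell(\mv{x}) = 1$, put $v_j = x_j t_j/(4\tau)$. If $y > 0$ and $J = \{j : v_j \ge y\}$, then $\mv{x} \ge 4\tau y \, \mv{a}_J$ componentwise. By \eqref{E:thresholds},
\begin{equation}
\label{E:weak}
  \#\{j : v_j \ge y\} \le 1/y, \qquad y > 0.
\end{equation}
Put $\Theta_j = a_j \hat{Z}_j \, \1(1 < [\mv{a}, \hat{\mv{Z}}] \le 2) \in [0,2]$. Then $g_{\mv{x}} = 4\tau \, [\mv{v}, \mv{\Theta}]$.

Let $\bar{h} = \lceil 2 \log_2 n \rceil$. For $0 \le h \le \bar{h}$, let $\mv{v}^{(h)}$ have components $2^{-h} \lfloor 2^h v_j \rfloor$, and let $\mv{v}^{(-1)} = \mv{0}$. Define
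\[
  D_h = [\mv{v}^{(h)}, \mv{\Theta}] - [\mv{v}^{(h-1)}, \mv{\Theta}] \in [0, 2^{1-h}].
\]
Then $0 \le [\mv{v}, \mv{\Theta}] - \sum_h D_h \le 2n^{-2}$ and $\sum_h E D_h \le 1/(4\tau)$.

The function $D_h$ is determined by $\mv{v}^{(h)}$. By \eqref{E:weak}, this vector has at most $2^h$ nonzero entries, each taking one of $2^h$ values. As $\mv{x}$ varies, there are thus at most $(1 + p2^h)^{2^h} \le n^{4 \cdot 2^h}$ functions $D_h$. Apply \eqref{E:Bernstein} to each of them with $K = 2^{1-h}$ and $u = 8 \cdot 2^h L$. With probability at least $1 - 4n^{-4}$, for all $\mv{x}$ and $h$,
\[
  |\PP_2 D_h - E D_h| \le (32 L \, E D_h/m)^{1/2} + 16L/m.
\]
Summing over $h$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{E:stoch}
  |\PP_2 g_{\mv{x}} - E g_{\mv{x}}|
  \lesssim \tau \biggl\{ \frac{L}{(\tau m)^{1/2}} + \frac{L^2}{m} + \frac{1}{n^2} \biggr\}
  \le \frac{L}{b^{1/2}} + \frac{L^2}{b} + \frac{1}{n} \lesssim r.
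\end{equation}

\emph{Step 5: normalization.}
Let $\tilde{\ell}(\mv{x}) = (m \log 2)^{-1} \sum_{i \in \mathcal{E}} [\mv{x}, \hat{\mv{Z}}_i]$. By \eqref{E:bias}, \eqref{E:stoch} and homogeneity, $|\tilde{\ell}(\mv{x})/\ell(\mv{x}) - 1| \le cr \le 1/2$ for all $\mv{x} \ne \mv{0}$, with $c$ universal. In particular, $\mathcal{E}$ is not empty and $|\tilde{\ell}(\mv{e}_j) - 1| \le cr$. We have
\[
  \Apot(\mv{w}) = \tilde{\ell} \bigl( w_1/\tilde{\ell}(\mv{e}_1), \ldots, w_p/\tilde{\ell}(\mv{e}_p) \bigr).
\]
As $\tilde{\ell}$ is monotone and homogeneous, $d(\Apot, A) \le \log\{(1 + cr)/(1 - cr)\} \lesssim r$. The exceptional probabilities add up to less than $1/n$.
\end{proof}

\section{Proofs for Section~\ref{S:lower}}

We rely on the following theorem of \citet{Rompel90}; see also \citet[Section~6.4]{Goldreich04}. If one-way functions exist, then there is a signature scheme consisting of three polynomial-time algorithms. The first generates a secret key and a public key from a security parameter $\kappa$, given in unary. The second, which may be randomized but keeps no state, signs messages with the secret key. The third is deterministic, verifies signatures with the public key, and accepts all those produced by the second. The scheme is secure in the following sense. Consider any randomized polynomial-time algorithm that receives the public key and may request signatures of messages of its choice. The probability that it outputs an accepted signature of a message it did not request decays faster than every power of $\kappa$.

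We first attach an extreme-value copula to each pair of keys. Two lemmas then show that every good approximation of this copula within $\Aclass$ puts mass on forged signatures. Bits are coded as $\pm 1$. Constants in $O(\,\cdot\,)$ and rates in $o(\,\cdot\,)$ depend only on $\eta$ and on the signature scheme, and $n$ is assumed to be large.

\medskip
\emph{Certificates.}
For messages of $2\kappa$ bits, signatures may be padded to a fixed length. Verification is then performed by a Boolean circuit whose gates have at most two inputs and which can be built from the public key in polynomial time. Adding idle wires if necessary, we may assume that, besides the message inputs, it has exactly $s - 1$ wires, where $s = s(\kappa) \ge 2\kappa$ is a fixed polynomial. These wires include the signature inputs.

The \emph{certificate} $\mv{\lambda} \in \{-1,1\}^s$ of a message $M$ is generated as follows. Sign $M$, evaluate the circuit, draw an independent fair sign $\lambda_1$, and let $\lambda_2, \ldots, \lambda_s$ be the values on the wires multiplied by $\lambda_1$. Each $\lambda_v$ is then a fair sign.

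Call a pair $(M, \mv{\lambda})$ \emph{valid} if, with message inputs $M$ and wire values $\lambda_1 \lambda_2, \ldots, \lambda_1 \lambda_s$, every gate is evaluated correctly and the circuit accepts. Validity is a conjunction of at most $s$ conditions, each involving at most four bits of $(M, \mv{\lambda})$. A valid pair contains an accepted signature of $M$.

\medskip
\emph{The copula.}
Fix $\alpha > 0$, with $1/\alpha$ an integer, so small that $\kappa = \lceil n^\alpha \rceil$ satisfies $s(\kappa) \le n^{\eta/3}$ for large $n$. Let $n^\eta \le p \le n$, let $B$ be an integer with $1 \le B \le p/(2s)$, and put
\begin{equation}
\label{E:delta}
  \delta = (B/n)^{1/3}, \qquad \text{so that} \qquad n^{-1/3} \le \delta \le \kappa^{-1/3}.
\end{equation}
A message is a pair $M = (\beta, \mv{\sigma})$, where $\beta \in \{1, \ldots, B\}$ is written with $\kappa$ bits and $\mv{\sigma} \in \{-1,1\}^\kappa$. The $p$ coordinates are of three kinds:
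\begin{itemize}
\item $2\kappa B$ \emph{message coordinates} $(\beta, v, e)$, with $\beta \le B$, $v \le \kappa$ and $e = \pm 1$;
\item $2s$ \emph{certificate coordinates} $(v, e)$, with $v \le s$ and $e = \pm 1$;
\item $p - 2\kappa B - 2s \ge 1$ remaining coordinates, one of which is called the \emph{flag}.
\end{itemize}
Draw $M = (\beta, \mv{\sigma})$ uniformly and generate its certificate $\mv{\lambda}$. Let $\mv{S}$ be the vector equal to $1$ at the coordinates $(\beta, v, \sigma_v)$, $v \le \kappa$, equal to $\delta$ at the coordinates $(v, \lambda_v)$, $v \le s$, and zero elsewhere.

Put $c_j = 1 - E S_j$. For the three kinds of coordinates, $c_j$ equals $1 - 1/(2B)$, $1 - \delta/2$ and $1$, respectively. So $c_j \in [1/2, 1]$, and $c_j$ does not depend on the keys. Define
\begin{equation}
\label{E:hard}
  \ell(\mv{x}) = [\mv{x}, \mv{c}] + E [\mv{x}, \mv{S}],
\end{equation}
the keys being fixed. This is of the form \eqref{E:EVC}, with $\mv{W}$ equal to $2\mv{c}$ or $2\mv{S}$ with probability $1/2$ each. Let $A$ be its Pickands dependence function. A vector with this dependence function and unit Fr\'echet margins is given by
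\begin{equation}
\label{E:series}
  Z_j = \max \Bigl\{ c_j/\Gamma_0, \ \max_{h \ge 1} S_{hj}/\Gamma_h \Bigr\}.
\end{equation}
Here $\Gamma_0$ is standard exponential, $\Gamma_1 < \Gamma_2 < \cdots$ are the points of a unit-rate Poisson process, and the $\mv{S}_h$ are copies of $\mv{S}$, all independent.

\medskip
\emph{Patterns.}
Let $x_j^* = \delta$ for the message coordinates and the flag, $x_j^* = 1$ for the certificate coordinates, and $x_j^* = 0$ otherwise. The \emph{pattern} of a point $\mv{z}$ is the set $\{j : x_j^* z_j > 1\}$. For any $A' \in \Aclass$, with associated $\ell'$ and $\mu'$, let $\nu'$ be the image of $\mu'$ on the collection of nonempty patterns. This is a finite positive measure, and by \eqref{E:mu},
\begin{equation}
\label{E:hit}
  \nu' \{ T : T \cap J \ne \emptyset \} = \ell'(\mv{x}_J^*), \qquad J \subset \{1, \ldots, p\}.
\end{equation}
Let $\nu$ be the measure corresponding to \eqref{E:hard}. Fix $\eps > 0$ such that
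\begin{equation}
\label{E:eps}
  s \, \eps/\delta \le 4 n^{-\eta/3}.
\end{equation}
Call $A' \in \Aclass$ \emph{accurate} if $|\ell'(\mv{x}_J^*) - \ell(\mv{x}_J^*)| \le \eps \, \ell(\mv{x}_J^*)$ for all $J$.

\begin{lemma}[Test functions]
\label{L:test}
Let $J_1, \ldots, J_r$ be sets of coordinates. Suppose that $\varphi(T)$ depends only on which of these sets meet $T$, that $|\varphi| \le 1$, and that $\varphi(\emptyset) = 0$. If $A'$ is accurate, then
\[
  \biggl| \int \varphi \, d\nu' - \int \varphi \, d\nu \biggr| \le 2 \cdot 3^r \eps.
\]
If no $J_i$ contains a certificate coordinate, the bound improves to $2 \cdot 3^r \eps \delta$.
\end{lemma}

\begin{proof}
Write $\varphi$ as a combination, with coefficients in $[-1,1]$, of the $2^r$ products whose $i$th factor is either $\1(T \cap J_i = \emptyset)$ or $1 - \1(T \cap J_i = \emptyset)$. Expanding the products gives
\[
  \varphi(T) = \sum_{I \subset \{1, \ldots, r\}} d_I \, \1(T \cap J_I = \emptyset),
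  \qquad J_I = \bigcup_{i \in I} J_i, \qquad \sum_I |d_I| \le 3^r.
\]
As $\sum_I d_I = \varphi(\emptyset) = 0$, also $\varphi(T) = - \sum_I d_I \, \1(T \cap J_I \ne \emptyset)$. Now use \eqref{E:hit}. By \eqref{E:hard}, $\ell(\mv{x}_J^*) \le 1 + \delta \le 2$ for all $J$, and $\ell(\mv{x}_J^*) \le 2\delta$ if $J$ contains no certificate coordinate.
\end{proof}

To each of the $2\kappa + s$ bits of $(M, \mv{\lambda})$ we attach two sets of coordinates $J^e$, $e = \pm 1$:
\begin{itemize}
\item for $\sigma_v$, let $J^e = \{(\beta, v, e) : \beta \le B\}$;
\item for the $v$th bit of $\beta$, let $J^e$ consist of all message coordinates whose first index has $v$th bit equal to $e$;
\item for $\lambda_v$, let $J^e = \{(v, e)\}$.
\end{itemize}
A pattern \emph{determines} a bit, with value $e$, if it meets $J^e$ but not $J^{-e}$.

Call a list $Q$ of messages \emph{sparse} if each value of $\beta$ occurs at most $8\delta^{-2}$ times in it and if $|\mv{\sigma}^\top \mv{\sigma}'| \le \kappa^{3/4}$ for any two of its entries. Let $\mathcal{F}_Q$ be the collection of patterns that determine all bits of a valid pair $(M, \mv{\lambda})$ with $M \notin Q$.

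\begin{lemma}[Mass of the forgeries]
\label{L:forge}
For $n$ sufficiently large, $\nu'(\mathcal{F}_Q) \ge \delta/2$ for every pair of keys, every accurate $A' \in \Aclass$ and every sparse list $Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: most patterns are valid.}
Let $\mathcal{G}$ be the collection of patterns that contain a message coordinate but not the flag. If the pattern of a point $\mv{c}/g$ contains a message coordinate, then it contains the flag too. The pattern of $\mv{S}/g$ is the support of $\mv{S}$ if $g < \delta$ and is empty otherwise. Hence the restriction of $\nu$ to $\mathcal{G}$ is $\delta$ times the law of the support of $\mv{S}$.

Let $\mathcal{G}_1$ consist of the patterns in $\mathcal{G}$ that determine all $2\kappa$ bits of a message $M = (\beta, \mv{\sigma})$. The message coordinates in such a pattern all have first index $\beta$, and so they are exactly the $(\beta, v, \sigma_v)$, $v \le \kappa$. Let $\mathcal{G}_2$ consist of the patterns in $\mathcal{G}_1$ that also determine $\mv{\lambda}$ and for which $(M, \mv{\lambda})$ is valid. Then $\nu(\mathcal{G}) = \nu(\mathcal{G}_2) = \delta$.

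By Lemma~\ref{L:test} with $r = 2$, we have $\nu'(\mathcal{G}) = \delta + O(\eps\delta)$. The collection $\mathcal{G} \setminus \mathcal{G}_1$ is the union of $2\kappa$ subsets of $\mathcal{G}$, one for each bit of $M$ that may fail to be determined. These are $\nu$-null, and the improved bound of Lemma~\ref{L:test} applies to their indicators, with $r = 4$. Similarly, $\mathcal{G}_1 \setminus \mathcal{G}_2$ is covered by at most $2s$ $\nu$-null subsets of $\mathcal{G}$: either a bit of $\mv{\lambda}$ is not determined, or the bits in one validity condition are determined and violate it. Lemma~\ref{L:test} applies to these with $r \le 10$. In view of \eqref{E:eps},
\begin{equation}
\label{E:valid}
  \nu'(\mathcal{G} \setminus \mathcal{G}_1) = O(\kappa \eps \delta), \qquad
  \nu'(\mathcal{G}_2) \ge \delta - O(s\eps) = \delta \, \{1 - o(1)\}.
\end{equation}

\emph{Step 2: the messages have nearly uniform moments.}
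Let $\pi'$ be $1/\delta$ times the image of the restriction of $\nu'$ to $\mathcal{G}_1$ under the map $T \mapsto M$. The corresponding measure for $\nu$ is the uniform distribution $\pi$ on messages. Put $q = 4/\alpha$, an even integer with $\kappa^{q/4} \ge n$. For $I = (v_1, \ldots, v_q) \in \{1, \ldots, \kappa\}^q$, write $\mv{\sigma}^I = \sigma_{v_1} \cdots \sigma_{v_q}$ and
\[
  D(\beta, I) = \sum_{\mv{\sigma}} \mv{\sigma}^I \, \{ \pi'(\beta, \mv{\sigma}) - \pi(\beta, \mv{\sigma}) \}.
\]
We claim that
\begin{equation}
\label{E:moments}
  \sum_{\beta=1}^B \max_I |D(\beta, I)| = O(\kappa \eps).
\end{equation}
The point is that a single test function handles all $\beta$ at once. For each $\beta$, let $I_\beta = (v_{\beta 1}, \ldots, v_{\beta q})$ attain the maximum. Let $e_{\beta 1} = \pm 1$ be the sign of $D(\beta, I_\beta)$, and let $e_{\beta i} = 1$ for $i \ge 2$. Put $J_i^\pm = \{ (\beta, v_{\beta i}, \pm e_{\beta i}) : \beta \le B \}$ and
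\[
  \varphi(T) = \1(T \in \mathcal{G}) \prod_{i=1}^q \bigl\{ \1(T \cap J_i^+ \ne \emptyset) - \1(T \cap J_i^- \ne \emptyset) \bigr\}.
\]
If $T \in \mathcal{G}_1$ determines $(\beta, \mv{\sigma})$, then $\varphi(T) = e_{\beta 1} \, \mv{\sigma}^{I_\beta}$. The left-hand side of \eqref{E:moments} therefore equals
\[
  \frac{1}{\delta} \biggl( \int_{\mathcal{G}_1} \varphi \, d\nu' - \int \varphi \, d\nu \biggr).
\]
The claim follows from the improved bound of Lemma~\ref{L:test}, with $r = 2q + 2$, and from the first part of \eqref{E:valid}.

\emph{Step 3: a sparse list carries little mass.}
Let $Q_\beta = \{\mv{\sigma}' : (\beta, \mv{\sigma}') \in Q\}$, so that $|Q_\beta| \le 8\delta^{-2} \le 8n^{2/3}$. Define
\[
  f(\beta, \mv{\sigma}) = \sum_{\mv{\sigma}' \in Q_\beta} \Bigl( \frac{\mv{\sigma}^\top \mv{\sigma}'}{\kappa} \Bigr)^q
  = \kappa^{-q} \sum_I w(\beta, I) \, \mv{\sigma}^I,
  \qquad w(\beta, I) = \sum_{\mv{\sigma}' \in Q_\beta} (\mv{\sigma}')^I.
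\]
As $q$ is even, $f \ge 0$ everywhere and $f \ge 1$ on $Q$. By the Cauchy--Schwarz inequality and sparseness,
\begin{align*}
  \Bigl( \kappa^{-q} \sum_I |w(\beta, I)| \Bigr)^2
  &\le \kappa^{-q} \sum_I w(\beta, I)^2
  = \sum_{\mv{\sigma}, \mv{\sigma}' \in Q_\beta} \Bigl( \frac{\mv{\sigma}^\top \mv{\sigma}'}{\kappa} \Bigr)^q \\
  &\le |Q_\beta| + |Q_\beta|^2/n \le 16 \, \delta^{-2}.
\end{align*}
For uniform $\mv{\sigma}$ and fixed $\mv{\sigma}'$, Hoeffding's inequality gives
\begin{equation}
\label{E:Hoeffding}
  P(|\mv{\sigma}^\top \mv{\sigma}'| > \kappa^{3/4}) \le 2 \exp(-\kappa^{1/2}/2).
\end{equation}
Hence $\int f \, d\pi \le 8n^{2/3} \{ 1/n + 2\exp(-\kappa^{1/2}/2) \} = o(1)$. Since $\pi'$ is a positive measure, \eqref{E:moments} and \eqref{E:eps} yield
\[
  \pi'(Q) \le \int f \, d\pi'
  \le \int f \, d\pi + \frac{4}{\delta} \sum_{\beta=1}^B \max_I |D(\beta, I)|
  = o(1) + O(\kappa\eps/\delta) = o(1).
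\]
By \eqref{E:valid}, $\nu'(\mathcal{F}_Q) \ge \nu'(\mathcal{G}_2) - \delta \, \pi'(Q) \ge \delta \, \{1 - o(1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
\emph{Step 1: choice of $B$ and $\eps$.}
For \eqref{E:lower:rel}, take $B = \lfloor p/(2s) \rfloor \ge p/(4s)$ and $\eps = 2n^{-\eta}(p/n)^{1/3}$. If $d(A', A) \le \eps/2$, then $A'$ is accurate.

For \eqref{E:lower:abs}, take $B = 1$ and $\eps = 4s \, n^{-1/3-\eta}$. Now $\mv{x}^*$ has at most $4s$ nonzero entries, so that $\sum_{j \in J} x_j^* \le 4s \, \ell(\mv{x}_J^*)$. If $\sup |A' - A| \le n^{-1/3-\eta}$, then again $A'$ is accurate.

In both cases $s\eps/\delta \le 4s^2 n^{-\eta}$, which gives \eqref{E:eps}. Suppose that one of the two assertions fails. Then there are $\theta > 0$ and infinitely many pairs $(n, p)$, with $n^\eta \le p \le n$, such that for every pair of keys the estimator is accurate with probability at least $\theta$ under \eqref{E:hard}. We construct a forger. For the moment, we let it know such a pair $(n, p)$ and compute with real numbers.

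\emph{Step 2: a sample from few signatures.}
The forger generates $n$ observations from \eqref{E:series}. For observation $i$, it draws $\Gamma_{i0}$, the Poisson points $\Gamma_{ih} < 2\Gamma_{i0}$, and a uniform message for each of these points. It requests a signature, and builds the certificate, only for the points with $\Gamma_{ih} < 2\delta \Gamma_{i0}$. Every omitted term in \eqref{E:series} is at most $1/(2\Gamma_{i0}) \le c_j/\Gamma_{i0}$ and does not affect the maximum. The variables $\exp(-1/Z_{ij})$ thus form an exact sample from the copula \eqref{E:hard}.

Let $Q$ be the list of requested messages. With probability $1 - o(1)$, we have $\sum_i \Gamma_{i0} \le 2n$. Given such values of the $\Gamma_{i0}$, the number of requests with a given $\beta$ is Poisson with mean at most $4\delta n/B = 4\delta^{-2}$. By Chernoff's bound and \eqref{E:delta}, it exceeds $8\delta^{-2}$ with probability at most $\exp(-\delta^{-2}) \le \exp(-\kappa^{2/3})$. If this happens for no $\beta$, the list has at most $8n$ entries. Their components $\mv{\sigma}$ are independent and uniform, so that \eqref{E:Hoeffding} applies to each pair. As $\kappa \ge n^\alpha$, a union bound shows that $Q$ is sparse with probability $1 - o(1)$.

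\emph{Step 3: the forgery.}
The forger draws $\omega$ and runs the algorithm of Definition~\ref{D:simulable} with $N = n^3$, obtaining $\mv{U}'$. It computes $T' = \{j : U_j' > \exp(-x_j^*)\}$. If $T' \in \mathcal{F}_Q$, it reads off an accepted signature of a message that it did not request.

With probability at least $\theta/2$, the estimator is accurate and $Q$ is sparse. Condition on keys, random draws in Step~2 and $\omega$ for which this is so. Let $\mv{U}$ be the draw from the estimated copula that is coupled with $\mv{U}'$, and let $T$ be the pattern of $(-1/\log U_j)_{j=1}^p$.

The pattern of a componentwise maximum is the union of the patterns. As the estimator is genuine, $T$ is therefore distributed as the union of the points of a Poisson process with intensity $\nu'$, the measure associated with $A' = \hat{A}_{n,p}$. The total mass of $\nu'$ is $\ell'(\mv{x}^*) \le 2(1 + \eps) \le 4$. By Lemma~\ref{L:forge}, the probability that this process consists of a single point, lying in $\mathcal{F}_Q$, is at least $e^{-4} \delta/2$. Since the $U_j$ are uniform, $P(T' \ne T) = O(p/N) = o(\delta)$. Hence the forger succeeds with probability at least a constant multiple of $\theta \, n^{-1/3}$.

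\emph{Step 4: polynomial time.}
Let the forger give up if it would need more than $n^2$ Poisson points. The algorithm of Definition~\ref{D:simulable} reads only the ranks and polynomially many digits of the data. Exponentials, logarithms and roots can be computed to polynomially many digits in polynomial time. Each data entry is uniform, different observations are independent, and the ratios $\Gamma_{ih}/\Gamma_{i0}$ have unit intensity. So, with a sufficiently large polynomial working precision, the requests, the ranks and the digits that are read agree with the exact ones, except with exponentially small probability. The probability of giving up is exponentially small too. Rounding the numbers $\exp(-x_j^*)$ does not affect the bound $O(p/N)$ in Step~3.

Finally, the forger need not know $(n, p)$. Given $\kappa$, it guesses both numbers at random in $\{1, \ldots, \kappa^{1/\alpha}\}$, which costs a factor of order $\kappa^{-2/\alpha}$. We obtain a polynomial-time algorithm that forges a signature with probability at least $\kappa^{-3/\alpha}$ for infinitely many $\kappa$. This contradicts the security of the scheme.
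\end{proof}

\end{document}
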